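\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfh{{\mathbf h}}
\def\bft{{\mathbf t}}
\def\bfu{{\mathbf u}}
\def\bfv{{\mathbf v}}
\def\bfx{{\mathbf x}}
\def\bfy{{\mathbf y}}
\def\bfxi{{\boldsymbol\xi}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\meas}{\operatorname{meas}}

\begin{document}

\title{Large values of Weyl sums and Birch's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the Hardy--Littlewood asymptotic formula, and hence the
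smooth Hasse principle, for every integral form of degree $d\ge4$ whose
singular locus has codimension at least
\[
2^{d+1}-4.
\]
In particular, $60$ variables suffice for a nonsingular quintic form.
This saves one variable in each degree over the theorem of Diao and
Wurzinger, whose estimate for the large values of the Weyl sum is
exactly critical at this codimension. We improve that estimate by a
power of the length of the sum, at every level that arises on the
minor arcs. The gain comes from averaging over the numerators of the
rational approximations in the $q$-analogue of van der Corput's method.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One of the oldest tasks of the Hardy--Littlewood circle method is to
decide how many variables a homogeneous equation must have before local
solubility guarantees an integer solution. For diagonal equations one
can draw on mean value theorems. For a general form the Weyl sum does
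not factor, and the known conditions are exponential in the degree.

Let $F\in\Z[x_1,\ldots,x_n]$ be a form of degree $d$, and let $\sigma$
be the dimension of the affine variety $\nabla F=\mathbf0$. One says
that $F$ satisfies the \emph{smooth Hasse principle} if the existence
of nonsingular zeros over $\R$ and over every $\Q_p$ implies the
existence of a nonsingular zero over $\Q$. Birch \cite{Birch} proved
this principle, together with an asymptotic formula for the number of
zeros, when
\[
n-\sigma>(d-1)2^d.
\]

For nonsingular cubic forms, Heath-Brown \cite{HB83} showed that ten
variables suffice, and Hooley \cite{Hooley} that nine do. In degree
four, the required value of $n-\sigma$ was lowered to $41$ by Browning
and Heath-Brown \cite{BHB}, to $40$ by Hanselmann \cite{Hanselmann},
and to $30$ by Marmon and Vishe \cite{MV}. In general degree, Browning
and Prendiville \cite{BP} obtained the condition
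$n-\sigma\ge(d-\frac12\sqrt d)2^d$, which was refined in \cite{DW1}.

The best general result known to us is the recent theorem of Diao and
Wurzinger \cite[Theorem~1.1]{DW2}, which requires
\begin{equation}\label{eq:DW-condition}
n-\sigma\ge2^{d+1}-3.
\end{equation}
It supersedes the results just listed for every $d\ge4$. Their proof
shows that most frequencies lie near a fraction with a suitably
factorable denominator. It then applies the $q$-analogue of van der
Corput's method, as Heath-Brown \cite{HB24} had done for quartic Weyl
sums at quadratic irrationals.

We improve \eqref{eq:DW-condition} in all these degrees. Fix a smooth
function $\omega:\R^n\to[0,1]$, not identically zero, with compact
support in $(-1,1)^n$. Write $\e(z)=\exp(2\pi iz)$, and put
\[
A(a/q)=q^{-n}\sum_{\bfx\bmod q}\e(aF(\bfx)/q),\qquad
I(t)=\int_{\R^n}\omega(\bfx)\e(tF(\bfx))\dd\bfx.
\]
The singular series and singular integral are
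\[
\mathfrak S(m)=\sum_{q\ge1}\sum_{\substack{a\bmod q\\(a,q)=1}}
A(a/q)\e(-am/q),\qquad
\mathfrak J(y)=\int_\R I(t)\e(-ty)\dd t.
\]

\begin{theorem}\label{thm:main}
Let $d\ge4$, and suppose that
\[
n-\sigma\ge2^{d+1}-4.
\]
Then $\mathfrak S$ and $\mathfrak J$ converge absolutely, and there is
a $\delta=\delta(n,d)>0$ such that
\[
\sum_{\substack{\bfx\in\Z^n\\F(\bfx)=m}}\omega(\bfx/N)
=\mathfrak S(m)\mathfrak J(m/N^d)N^{n-d}
+O_{F,\omega}(N^{n-d-\delta}),
\]
uniformly in $m\in\Z$. Moreover, $F$ satisfies the smooth Hasse
principle.
\end{theorem}

Thus a nonsingular quintic form satisfies the Hasse principle if it has
at least $60$ variables, and a nonsingular sextic form if it has at
least $124$. The saving over \eqref{eq:DW-condition} is a single
variable, and we do not improve its order of growth in $d$.

\subsection{Overview of the proof}\label{subsec:overview}

Put
\[
K=n-\sigma,\qquad D=2^{d+1}-4,\qquad
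S(\alpha)=N^{-n}\sum_{\bfx\in\Z^n}\omega(\bfx/N)\e(\alpha F(\bfx)).
\]
For a sufficiently large constant $C=C(F,\omega)\ge1$, consider the set
of large values
\[
E(V)=\{\alpha\in\R/\Z:|S(\alpha)|>CV^{-K}\}.
\]
Diao and Wurzinger \cite[Proposition~3.1]{DW2} prove that
\begin{equation}\label{eq:DW-large}
\meas E(V)\ll N^{-d+\eps}V^D\qquad(1\le V\le N^{1/2}).
\end{equation}
When $K=D$, this allows each dyadic range of $V$ to contribute as much
as the main term. We therefore need a power saving in
\eqref{eq:DW-large} for every $V$ not excluded by Weyl's inequality.
The next theorem supplies it.

\begin{theorem}\label{thm:large}
Let $d\ge4$ and $K\ge D$, and put $\lambda=1/(3d2^d)$. There is an
$\eta=\eta(n,d)>0$ such that
\[
\meas E(V)\ll N^{-d-\eta}V^D\qquad(N^\lambda\le V\le N^{1/4}).
\]
\end{theorem}

The proof of \eqref{eq:DW-large} bounds $S$ near every reduced fraction
with a denominator of a prescribed shape. It then uses Ramanujan sums
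to show that these fractions cover most of the circle. Our starting
point is that the covering step does not need all the numerators.

After differencing with shifts divisible by $r_1,\ldots,r_j$, one has a
majorant for $|S(\alpha)|$ which depends on $\alpha$ only through
$r\alpha$, where $r=r_1\cdots r_j$. If this majorant is small on
average over a family of arcs, then the dilate $rE(V)$ omits at least
half of that family, in measure. Lemma~\ref{lem:dilates} shows that a
set is small if many of its dilates omit a set of given measure. The
omitted sets may vary arbitrarily with $r$. In \S\ref{sec:A} we use
this to replace pointwise bounds for the differenced sums by mean
values.

Two mean values are required, according to the size of $V^{2^{d-3}}$.
Below $N^{1/4}$ we difference down to a linear polynomial. We then use
arcs about the fractions $b/p$ which are wider, by a power of $N$, than
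a pointwise argument permits. The extra width admits new solutions of
the resulting congruences, but each of them determines $b$. Near
$N^{1/4}$ this gain disappears. There we stop at a cubic polynomial,
use denominators $p\ell$, and save a factor $\ell$ by orthogonality
modulo $\ell$. Above $N^{1/4}$ the pointwise method of \cite{DW2}
already gives enough.

Averaging over numerators goes back to Kloosterman. Our use of Cauchy's
inequality modulo $\ell$ is modelled on Heath-Brown \cite{HB94}. A
related average, over the real part of the frequency, underlies the
work of Heath-Brown \cite{HB07} and Hanselmann \cite{Hanselmann}.

We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:large} in
\S\ref{sec:circle}, and prove the latter in \S\ref{sec:large}.

\subsection{Notational conventions}\label{subsec:notation}

We assume from now on that $d\ge4$ and $K\ge D$, so that
$n\ge D\ge28$. The real parameter $N$ is sufficiently large. Implied
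constants may depend on $F$, $\omega$ and an arbitrarily small
$\eps>0$, whose value may change from line to line. We write
$\T=\R/\Z$. For $\bfx\in\R^n$, the symbol $|\bfx|$ denotes the maximum
norm, and $\|\bfx\|$ the distance to $\Z^n$ in this norm. The letters
$p$ and $\ell$ denote primes, and $\tau$ is the divisor function.

For an integral form $G$ of degree at least two, let $\kappa_p(G)$ be
the codimension of the variety $\nabla G=\mathbf0$ in
$\overline\F_p^{\,n}$. In particular $\kappa_p(0)=0$. One has
$\kappa_p(F)=K$ for all sufficiently large $p$.

\section{Preliminaries}\label{sec:prelim}

For a weight $w$, a polynomial $g\in\Z[x_1,\ldots,x_n]$ and
$\gamma\in\T$, put
\[
\Sigma(w,g;\gamma)=N^{-n}\sum_{\bfx\in\Z^n}w(\bfx/N)\e(\gamma g(\bfx)).
\]
We call the pair $(w,g)$ \emph{admissible of degree $k$ and height $H$}
if
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $w:\R^n\to\C$ is smooth and supported in $[-1,1]^n$, and
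$\partial^\nu w\ll_\nu1$ for every multi-index $\nu$;
\item $g$ has degree at most $k$, and the coefficients of
$N^{-k}g(N\bft)$ are $O(H)$.
\end{enumerate}
The letter $G$ always denotes the homogeneous part of $g$ of degree
$k$, which may vanish. Estimates for admissible pairs may depend on the
constants in (i) and (ii). For the pairs which occur below, these
depend only on $F$ and $\omega$.

A small perturbation of the frequency can be moved into the weight.
Indeed,
\begin{equation}\label{eq:absorb}
\Sigma(w,g;\gamma+z)=\Sigma(\widetilde w,g;\gamma),\qquad
\widetilde w(\bft)=w(\bft)\e(zg(N\bft)),
\end{equation}
and $(\widetilde w,g)$ is again admissible if $|z|\le H^{-1}N^{-k}$.

We quote two estimates. The first follows from Poisson summation and
Deligne's bound \cite{Deligne}. The second rests on a dimension
estimate of Browning and Heath-Brown \cite[Lemma~1]{BHB}.

\begin{lemma}\label{lem:completion}
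Let $(w,g)$ be admissible of degree $k$, where $2\le k\le d$. If
$p\ge N$ and $p\nmid a$, then, uniformly in the height,
\[
\Sigma(w,g;a/p)\ll(p^{1/2}/N)^{\kappa_p(G)}.
\]
\end{lemma}

\begin{proof}
The bound is trivial if $G=0$. Otherwise see \cite[Lemma~2.3]{DW2}.
\end{proof}

\begin{lemma}\label{lem:directions}
Let $p>d$, and let $G$ be an integral form of degree between $3$ and
$d$, possibly zero. If $1\le U<p/2$, then
\[
U^{-n}\sum_{\substack{\bfh\in\Z^n\\|\bfh|<U}}
U^{-\kappa_p(\bfh\cdot\nabla G)}\ll_{n,d}U^{-\kappa_p(G)}.
\]
\end{lemma}

\begin{proof}
See \cite[Lemma~2.4]{DW2}.
\end{proof}

The next lemma is a variant of the second moment argument in Jutila's
circle method \cite{Jutila} and in \cite[\S3]{DW2}. For
$E\subseteq\T$ we write $rE=\{r\alpha:\alpha\in E\}$.

\begin{lemma}\label{lem:dilates}
Fix $B\ge1$. Let $E\subseteq\T$ be a union of at most $N^B$ intervals,
let $\mathcal R$ be a nonempty set of integers in $[1,N^B]$, and let
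$\mu\ge N^{-B}$. If $\meas(\T\setminus rE)\ge\mu$ for every
$r\in\mathcal R$, then
\[
\meas E\ll_B\frac{N^\eps}{\mu\,\#\mathcal R}.
\]
\end{lemma}

\begin{proof}
For $r\in\mathcal R$ put
\[
f_r=\frac{\mathbf1_{\T\setminus rE}}{\meas(\T\setminus rE)}-1.
\]
Then $f_r$ has mean zero and $\int_\T|f_r|^2\le\mu^{-1}$. Since $rE$ is
a union of at most $N^B$ intervals, we also have
$\widehat f_r(l)\ll N^{2B}/|l|$ for $l\ne0$. Use Parseval's identity
for $|l|\le N^{5B}$ and this last estimate for larger $|l|$. With the
divisor bound, they give
\begin{equation}\label{eq:weighted-parseval}
\sum_{l\ne0}\tau(r|l|)|\widehat f_r(l)|^2\ll_BN^\eps\mu^{-1}.
\end{equation}

If $\alpha\in E$, then $f_r(r\alpha)=-1$ for every $r\in\mathcal R$.
Hence
\[
(\#\mathcal R)^2\meas E
\le\int_\T\Bigl|\sum_{r\in\mathcal R}f_r(r\alpha)\Bigr|^2\dd\alpha
=\sum_{m\ne0}\Bigl|\sum_{\substack{r\in\mathcal R\\r\mid m}}
\widehat f_r(m/r)\Bigr|^2.
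\]
The inner sum on the right has at most $\tau(|m|)$ terms. By Cauchy's
inequality and \eqref{eq:weighted-parseval}, the right-hand side is
$O_B(N^\eps\mu^{-1}\#\mathcal R)$.
\end{proof}

\section{The averaged \texorpdfstring{$A$}{A}-process}\label{sec:A}

For an integer $r\ge1$ and $\bfh\in\Z^n$, write
\[
w_{r,\bfh}(\bft)=w(\bft+r\bfh/N)\overline{w(\bft)},\qquad
g_{r,\bfh}(\bfx)=\frac{g(\bfx+r\bfh)-g(\bfx)}r.
\]
Suppose that $(w,g)$ is admissible of degree $k$ and height $H$. Then
$g_{r,\bfh}$ is an integral polynomial of degree at most $k-1$, and its
part of degree $k-1$ is $\bfh\cdot\nabla G$. Since
\[
g_{r,\bfh}(\bfx)=\int_0^1\bfh\cdot\nabla g(\bfx+tr\bfh)\dd t,
\]
the pair $(w_{r,\bfh},g_{r,\bfh})$ is admissible of degree $k-1$ and
height $HU$ whenever $|\bfh|<U$ and $rU\ll N$.

The following form of van der Corput's inequality is
\cite[Lemma~2.2]{DW2}.

\begin{lemma}\label{lem:A}
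If $(w,g)$ is admissible and $1\le U\le N/r$, then
\[
|\Sigma(w,g;\gamma)|^2\ll
U^{-n}\sum_{|\bfh|<U}|\Sigma(w_{r,\bfh},g_{r,\bfh};r\gamma)|.
\]
\end{lemma}

\begin{proof}
Replace $\bfx$ by $\bfx+r\bfu$ and average over the integer vectors
$\bfu\in[1,U]^n$. Only $O(N^n)$ values of $\bfx$ contribute. Apply
Cauchy's inequality in $\bfx$ and expand the square. Each difference
$\bfh=\bfu-\bfu'$ arises at most $U^n$ times, and the corresponding sum
over $\bfx$ is $N^n\Sigma(w_{r,\bfh},g_{r,\bfh};r\gamma)$.
\end{proof}

We shall difference $j$ times, where $1\le j\le d-2$. As in
\cite{BP,DW2}, the ranges of the shifts are successive squares. Put
\begin{equation}\label{eq:parameters}
H_i=V^{2^i},\qquad T=H_j,\qquad H=H_1\cdots H_j=T^2/V^2,\qquad k=d-j.
\end{equation}
Note that $H\ge T\ge V^2$. The next lemma reduces
Theorem~\ref{thm:large} to mean values of sums of degree $k$.

\begin{lemma}\label{lem:transfer}
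Suppose that $V\ge N^\lambda$ and $T\le N^{1/2}$. Let $\mathcal M$ be a
nonempty set of integers in $[1,N^2]$. Let $\mathfrak A_p\subseteq\T$
be disjoint sets of positive measure, indexed by finitely many primes
$p>T^2$, with total measure $\mu\ge N^{-2d}$.

Suppose that for each admissible pair $(w,g)$ of degree $k$ and height
$H$ there is a measurable function $\Psi_{w,g}:\T\to[0,\infty)$ such
that
\begin{equation}\label{eq:majorant}
|\Sigma(w,g;\beta)|\ll\Psi_{w,g}(m\beta)
\qquad(\beta\in\T,\ m\in\mathcal M)
\end{equation}
and, for each $p$,
\begin{equation}\label{eq:mean}
\frac1{\meas\mathfrak A_p}\int_{\mathfrak A_p}\Psi_{w,g}(\gamma)\dd\gamma
\ll T^{-\kappa_p(G)}.
\end{equation}
Then, provided that $C$ is sufficiently large,
\[
\meas E(V)\ll\frac{N^{\eps-j}H}{\mu\,\#\mathcal M}.
\]
\end{lemma}

\begin{proof}
Fix positive integers $r_i\le N/H_i$ for $1\le i\le j$. Put
$(w_0,g_0)=(\omega,F)$. Given shifts $\bfh_i$ with $|\bfh_i|<H_i$,
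define
\[
w_i=(w_{i-1})_{r_i,\bfh_i},\qquad g_i=(g_{i-1})_{r_i,\bfh_i}.
\]
The part of $g_i$ of degree $d-i$ is $G_i=\bfh_i\cdot\nabla G_{i-1}$,
where $G_0=F$. The pair $(w_j,g_j)$ is admissible of degree $k$ and
height $H$.

Define functions $\Phi_i$ on $\T$, depending on $\bfh_1,\ldots,\bfh_i$,
by
\[
\Phi_j=\Psi_{w_j,g_j},\qquad
\Phi_{i-1}=\Bigl(H_i^{-n}\sum_{|\bfh_i|<H_i}\Phi_i\Bigr)^{1/2}.
\]
Applying Lemma~\ref{lem:A} $j$ times, and then \eqref{eq:majorant}, we
obtain
\begin{equation}\label{eq:S-Phi}
|S(\alpha)|\ll\Phi_0(mr_1\cdots r_j\alpha)
\qquad(\alpha\in\T,\ m\in\mathcal M).
\end{equation}

Let $\langle\,\cdot\,\rangle_p$ denote the mean over $\mathfrak A_p$.
We claim that
\begin{equation}\label{eq:induction}
\langle\Phi_i\rangle_p\ll H_i^{-\kappa_p(G_i)}\qquad(0\le i\le j).
\end{equation}
For $i=j$ this is \eqref{eq:mean}. Suppose that it holds for some
$i\ge1$. The form $G_{i-1}$ has degree $d-i+1\ge3$, and
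$H_i\le T<p/2$. Hence Cauchy's inequality and
Lemma~\ref{lem:directions} give
\[
\langle\Phi_{i-1}\rangle_p^2
\le H_i^{-n}\sum_{|\bfh_i|<H_i}\langle\Phi_i\rangle_p
\ll H_i^{-\kappa_p(G_{i-1})}.
\]
As $H_i=H_{i-1}^2$, the claim follows by descending induction.

Since $p>N^\lambda$, we have $\kappa_p(F)=K$. The case $i=0$ of
\eqref{eq:induction} shows that the mean of $\Phi_0$ over the union of
the $\mathfrak A_p$ is $O(V^{-K})$. By Markov's inequality,
$\Phi_0\ll V^{-K}$ on a set of measure at least $\mu/2$. The implied
constants do not depend on $r_1,\ldots,r_j$. If $C$ is large enough,
then \eqref{eq:S-Phi} shows that this set is disjoint from $rE(V)$,
where $r=mr_1\cdots r_j$.

Let $\mathcal R$ be the set of all such products $r$. They are at most
$N^d$, and the divisor bound gives
\[
\#\mathcal R\gg N^{j-\eps}H^{-1}\#\mathcal M.
\]
Finally, $|S|^2$ is a trigonometric polynomial of degree $O(N^d)$, so
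$E(V)$ is a union of $O(N^d)$ intervals. The result now follows from
Lemma~\ref{lem:dilates} with $B=3d$.
\end{proof}

\section{The circle method}\label{sec:circle}

In this section we assume Theorem~\ref{thm:large}. For
$R\le2N^{1/6}$, let $\mathfrak M(R)$ be the union of the arcs
\[
\{a/q+tN^{-d}:|t|\le R\}\qquad(q\le R,\ a\bmod q,\ (a,q)=1).
\]
These arcs are disjoint. Put
$\mathfrak m=\T\setminus\mathfrak M(N^{1/6})$.

\begin{lemma}\label{lem:minor}
There is a $\delta=\delta(n,d)\in(0,1/6]$ such that
\[
\int_{\mathfrak m}|S(\alpha)|\dd\alpha\ll N^{-d-\delta}.
\]
\end{lemma}

\begin{proof}
Let $\alpha\in\mathfrak m$. Dirichlet's theorem gives coprime integers
$a,q$ with $1\le q\le N^{d-1/6}$ and $|q\alpha-a|\le N^{1/6-d}$.
Necessarily $q>N^{1/6}$. Birch's form of Weyl's inequality, stated for
smooth weights in \cite[Lemma~3.3]{BP}, gives
\[
|S(\alpha)|^{2^{d-1}}\ll(\log N)^n
\bigl(N^{1-d}+|q\alpha-a|+qN^{-d}+q^{-1}\bigr)^{K/(d-1)}.
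\]
The bracket is $O(N^{-1/6})$. Since $\lambda<1/(3(d-1)2^d)$, it follows
that $|S(\alpha)|\le N^{-\lambda K}$. Thus $\mathfrak m$ does not meet
$E(N^\lambda)$.

Let $V$ run over the numbers $2^iN^\lambda\le N^{1/4}$ with $i\ge1$. On
$E(V)\setminus E(V/2)$ we have $S\ll V^{-K}$, and outside the largest
of the sets $E(V)$ we have $S\ll N^{-K/4}$. By
Theorem~\ref{thm:large},
\[
\int_{\mathfrak m}|S(\alpha)|\dd\alpha
\ll N^{-K/4}+N^{-d-\eta}\sum_VV^{D-K}
\ll N^{-K/4}+N^{-d-\eta}\log N.
\]
This suffices, because $K/4\ge2^{d-1}-1\ge d+1$.
\end{proof}

The convergence of the local factors can be read off from the minor arc
estimate, as in \cite[Lemma~4.2]{DW2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split the sum $S$ into residue classes modulo $q$ and compare each
class with an integral. For $q\le N$ this gives
\begin{equation}\label{eq:major}
S(a/q+tN^{-d})=A(a/q)I(t)+O\bigl(q(1+|t|)/N\bigr).
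\end{equation}
The integral of the error term over $\mathfrak M(2N^{1/6})$ is
$O(N^{-d-1/6})$.

Equip $(\Q/\Z)\times\R$ with the product of counting measure and
Lebesgue measure. Let $\mathcal D(R)$ be the set of pairs $(a/q,t)$,
with $a/q$ in lowest terms, such that $q\le R$ and $|t|\le R$. Given a
large $R$, take $N=R^6$. The points $a/q+tN^{-d}$ which arise from
$\mathcal D(2R)\setminus\mathcal D(R)$ are distinct and lie in
$\mathfrak m$. Hence \eqref{eq:major} and Lemma~\ref{lem:minor} give
\[
\int_{\mathcal D(2R)\setminus\mathcal D(R)}|A||I|
\le N^d\int_{\mathfrak m}|S(\alpha)|\dd\alpha+O(N^{-1/6})
\ll R^{-6\delta}.
\]
On summing over dyadic ranges, we see that $|A||I|$ is integrable, and
that its integral outside $\mathcal D(R)$ is $O(R^{-6\delta})$. Now
$A(0)=1$, while $I$ is continuous and $I(0)>0$. By Tonelli's theorem,
$\mathfrak S$ and $\mathfrak J$ both converge absolutely.

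The sum in the theorem equals
$N^n\int_\T S(\alpha)\e(-m\alpha)\dd\alpha$. We use
Lemma~\ref{lem:minor} on $\mathfrak m$ and \eqref{eq:major} on
$\mathfrak M(N^{1/6})$. We then complete the series and the integral by
the tail estimate just proved. This gives the asymptotic formula,
uniformly in $m$.

Suppose finally that $F$ has a nonsingular zero over every completion
of $\Q$. The series $\mathfrak S(0)$ is the absolutely convergent
product of the $p$-adic densities, each of which is positive by
Hensel's lemma. Choose $\omega$ to be positive at a nonsingular real
zero, with $\nabla F\ne\mathbf0$ on its support. The image of the
measure $\omega(\bfx)\dd\bfx$ under $F$ then has a continuous density
which is positive at $0$. By Fourier inversion this density is
$\mathfrak J$. Thus the main term is positive for $m=0$, and every zero
counted is nonsingular.
\end{proof}

\section{Bounds for the set of large values}\label{sec:large}

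It remains to prove Theorem~\ref{thm:large}. In this section
$N^\lambda\le V\le N^{1/4}$, and we put
\[
X=V^{2^{d-3}},\qquad \theta=\frac1{8n},\qquad
\varpi=\frac{\min\{\lambda,\theta\}}{n+1}.
\]
We apply Lemma~\ref{lem:transfer} in three ranges of $X$, always with
the notation \eqref{eq:parameters}. The first range uses the widened
arcs.

\begin{lemma}\label{lem:low}
If $X\le N^{1/4-\theta}$, then
$\meas E(V)\ll N^{-d-\varpi+\eps}V^D$.
\end{lemma}

\begin{proof}
Take $j=d-2$, so that $k=2$ and $T=X^2\le N^{1/2}$. Put
\[
Y=T^2,\qquad W=N^\varpi,\qquad P=W^nY.
\]
Since $Y\le N^{1-4\theta}$ and $W^n\le N^\theta$, we have
$2Y\le P\le N$. Let $\mathcal M$ be the set of products $m_1m_2$ of
positive integers with $m_1\le N/Y$ and $m_2\le N/P$. Then
\begin{equation}\label{eq:M-size}
\#\mathcal M\gg\frac{N^{2-\eps}}{YP}.
\end{equation}
For $P<p\le2P$, put
\[
\mathfrak A_p=\bigcup_{b=1}^{p-1}
\Bigl\{\frac bp+z:|z|\le\frac W{PHY}\Bigr\}.
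\]
Distinct centres are at least $1/(4P^2)$ apart. Since $W^{n+1}\le V$
and $H\ge V^2$, we have $8PW<HY$. Thus all the arcs are disjoint, and
their total measure is
\begin{equation}\label{eq:mu-low}
\mu\gg\frac{PW}{HY\log N}.
\end{equation}

Let $(w,g)$ be admissible of degree $2$ and height $H$, and let $M$ be
the Hessian matrix of $G$. Its entries are integers of size $O(H)$, and
its rank modulo $p$ is $\kappa_p(G)$. Define $\Psi=\Psi_{w,g}\ge0$ by
\[
\Psi(\gamma)^2
=Y^{-n}\#\{\bfu\in\Z^n:|\bfu|<Y,\ \|\gamma M\bfu\|\le W/P\}.
\]

We first verify \eqref{eq:majorant} for $m=m_1m_2$. The polynomial
$g_{m_1,\bfu}(\bfx)$ is $M\bfu\cdot\bfx$ plus a constant. Hence
Lemma~\ref{lem:A} and Poisson summation give, for every fixed $B$,
\[
|\Sigma(w,g;\beta)|^2\ll_B
Y^{-n}\sum_{|\bfu|<Y}\bigl(1+N\|m_1\beta M\bfu\|\bigr)^{-B}.
\]
As $m_2\le N/P$, one has $N\|\bfxi\|\ge P\|m_2\bfxi\|$ for all
$\bfxi\in\R^n$. The right-hand side is therefore
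$O(\Psi(m\beta)^2+W^{-B})$. Choose $B=n/\varpi$, so that
$W^{-B}\le Y^{-n}$. The vector $\bfu=\mathbf0$ shows that
$\Psi^2\ge Y^{-n}$ everywhere, and \eqref{eq:majorant} follows.

To verify \eqref{eq:mean}, fix $p$ and write $\kappa=\kappa_p(G)$.
Suppose that $\gamma$ lies on the arc about $b/p$, and that $\bfu$ is
counted by $\Psi(\gamma)$. Since $|M\bfu|\ll HY$, we have
$\|bM\bfu/p\|\ll W/P$. Thus there is a $\bfv\in\Z^n$ such that
\begin{equation}\label{eq:congruence}
bM\bfu\equiv\bfv\pmod p,\qquad|\bfu|<Y,\qquad|\bfv|\ll W.
\end{equation}
We count the triples $(b,\bfu,\bfv)$ satisfying \eqref{eq:congruence}
with $1\le b<p$. A vector in a subspace of $\F_p^n$ of dimension $s$ is
determined by a suitable set of $s$ coordinates. As $2Y<p$, such a
subspace contains the reductions of $O(Y^s)$ vectors with $|\bfu|<Y$.

If $\bfv=\mathbf0$, then $\bfu$ lies in the kernel of $M$ modulo $p$.
There are $O(pY^{n-\kappa})$ such triples. Each of the $O(W^n)$ other
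vectors $\bfv$ is nonzero modulo $p$. For such a vector, $\bfu$ lies in
the inverse image under $M$ of the line $\F_p\bfv$, which has dimension
at most $n-\kappa+1$. Moreover, $\bfu$ and $\bfv$ now determine $b$.
The total number of triples is therefore
\[
\ll pY^{n-\kappa}+W^nY^{n-\kappa+1}\ll pY^{n-\kappa},
\]
by our choice of $P$. The $p-1$ arcs in $\mathfrak A_p$ have equal
length, so the mean of $\Psi^2$ over $\mathfrak A_p$ is
$O(Y^{-\kappa})$. Cauchy's inequality gives \eqref{eq:mean}.

Lemma~\ref{lem:transfer}, together with \eqref{eq:M-size} and
\eqref{eq:mu-low}, now yields
\[
\meas E(V)\ll
N^\eps\cdot\frac H{N^{d-2}}\cdot\frac{YP}{N^2}\cdot\frac{HY}{PW}
=N^{-d+\eps}\frac{(HY)^2}W.
\]
Since $HY=T^4/V^2=V^{D/2}$, this is the stated bound.
\end{proof}

The preceding argument needs $Y=X^4$ to be smaller than $N$ by a power.
When $X$ is close to $N^{1/4}$, we average at an earlier stage.

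\begin{lemma}\label{lem:middle}
If $N^{1/4-\theta}\le X\le N^{1/4+\theta}$, then
$\meas E(V)\ll N^{-d-12\theta+\eps}V^D$.
\end{lemma}

\begin{proof}
Take $j=d-3$, so that $k=3$ and $T=X$. Put
\[
U=T^2N^{-2\theta},\qquad L=N/U.
\]
Then $N^{1/2-4\theta}\le U\le N^{1/2}$. We use primes $\ell$ and $p$ in
the ranges
\[
2L<\ell\le4L,\qquad L^2<p\le2L^2.
\]
In particular $N^{1/2}<\ell<N<p$. Put
\[
\mathfrak A_p=\bigcup_\ell\bigcup_{a=1}^{p-1}\bigcup_{b=1}^{\ell-1}
\Bigl\{\frac ap+\frac b\ell+z:|z|\le\frac1{HN^3}\Bigr\}.
\]
The centres are distinct reduced fractions with denominators at most
$8L^3$. Since $H\ge T$ and $\theta\le1/224$, we have
\[
\frac{HN^3}{L^6}=\frac{HU^6}{N^3}\ge N^{1/4-25\theta}>128.
\]
Thus all the arcs are disjoint, and
\begin{equation}\label{eq:mu-middle}
\mu\gg\frac{L^6}{HN^3(\log N)^2}=\frac{N^3}{HU^6(\log N)^2}.
\end{equation}

We take $\mathcal M=\{1\}$ and
$\Psi_{w,g}(\gamma)=|\Sigma(w,g;\gamma)|$, so that only \eqref{eq:mean}
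requires proof. It is trivial if $G=0$, so suppose that $G\ne0$. The
coefficients of $G$ are $O(H)$, where
\[
H=T^{2-2^{4-d}}\le N^{1/2+2\theta-2^{2-d}}=o(N^{1/2}),
\]
because $n\ge2^d$. Hence $G$ is nonzero modulo $\ell$. Each congruence
$g(\bfy)\equiv c\pmod\ell$ therefore has at most $3\ell^{n-1}$
solutions $\bfy\bmod\ell$.

Fix $p,\ell,a$ and $z$. Define $\widetilde w$ by \eqref{eq:absorb}, and
put
\[
f(\bfx)=\widetilde w(\bfx/N)\e(ag(\bfx)/p).
\]
Orthogonality modulo $\ell$ and Cauchy's inequality give
\begin{align*}
\sum_{b\bmod\ell}
\Bigl|\Sigma\Bigl(w,g;\frac ap+\frac b\ell+z\Bigr)\Bigr|^2
&=\frac\ell{N^{2n}}\sum_{c\bmod\ell}
\Bigl|\sum_{\substack{\bfy\bmod\ell\\g(\bfy)\equiv c}}\
\sum_{\bfx\equiv\bfy\bmod\ell}f(\bfx)\Bigr|^2\\
&\le\frac{3\ell^n}{N^{2n}}\sum_{\bfy\bmod\ell}
\Bigl|\sum_{\bfx\equiv\bfy\bmod\ell}f(\bfx)\Bigr|^2\\
&=\frac{3\ell^n}{N^n}\sum_{\bfu\in\Z^n}
\Sigma(\widetilde w_{\ell,\bfu},g_{\ell,\bfu};a\ell/p).
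\end{align*}
A term in the last sum vanishes unless $|\bfu|\le2N/\ell<U$. Since
$p^{1/2}/N\ll1/U$, Lemma~\ref{lem:completion} bounds each remaining
term by $O(U^{-\kappa_p(\bfu\cdot\nabla G)})$. We also have
$\ell/N\ll1/U$ and $U<p/2$. Lemma~\ref{lem:directions} therefore shows
that
\[
\sum_{b\bmod\ell}
\Bigl|\Sigma\Bigl(w,g;\frac ap+\frac b\ell+z\Bigr)\Bigr|^2
\ll U^{-\kappa_p(G)}.
\]
Consequently the mean over $1\le b<\ell$ is
\[
\ll\ell^{-1}U^{-\kappa_p(G)}
\le\ell^{-1}N^{2\theta n}T^{-2\kappa_p(G)}
\le T^{-2\kappa_p(G)},
\]
since $2\theta n=1/4$. This holds uniformly in $\ell,a$ and $z$, so
Cauchy's inequality gives \eqref{eq:mean}.

By Lemma~\ref{lem:transfer} and \eqref{eq:mu-middle},
\[
\meas E(V)\ll N^\eps\cdot\frac H{N^{d-3}}\cdot\frac{HU^6}{N^3}
=N^{-d-12\theta+\eps}H^2T^{12}.
\]
Finally, $H^2T^{12}=T^{16}/V^4=V^D$.
\end{proof}

In the last range no averaging is needed. The following bound is
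implicit in the proof of \cite[Proposition~3.1]{DW2}.

\begin{lemma}\label{lem:high}
If $X\ge N^{1/4+\theta}$, then
$\meas E(V)\ll N^{-d-8\theta+\eps}V^D$.
\end{lemma}

\begin{proof}
Let $j$ be the largest integer for which $V^{2^j}\le N^{1/2}$. Since
$V\le N^{1/4}<X$, we have $1\le j\le d-3$. Thus $k\ge3$ and
$N^{1/4}<T\le N^{1/2}$. Put $P=N^2/T^2$, so that $N\le P<N^{3/2}$.

For $P<p\le2P$, let $\mathfrak A_p$ be the union of the arcs of radius
$H^{-1}N^{-k}$ about the fractions $a/p$ with $1\le a<p$. These arcs
are all disjoint, because $8P^2<HN^k$. Hence
\[
\mu\gg\frac{P^2}{HN^k\log N}.
\]
By \eqref{eq:absorb} and Lemma~\ref{lem:completion}, we have
$\Sigma(w,g;\gamma)\ll T^{-\kappa_p(G)}$ throughout $\mathfrak A_p$. We
may therefore apply Lemma~\ref{lem:transfer} with $\mathcal M=\{1\}$
and $\Psi_{w,g}(\gamma)=|\Sigma(w,g;\gamma)|$. Since $H=T^2/V^2$ and
$V^D=T^{2^{k+1}}/V^4$, it gives
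\[
\meas E(V)\ll N^{k-j+\eps}H^2P^{-2}
=N^{-d+\eps}V^D\bigl(N^{k-2}T^{4-2^k}\bigr)^2.
\]
If $k=3$, then $T=X$ and the bracket is $NX^{-4}\le N^{-4\theta}$. If
$k\ge4$, then the bracket is at most $N^{k-1-2^{k-2}}\le N^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose $C$ large enough for all three applications of
Lemma~\ref{lem:transfer}. Lemmas~\ref{lem:low}, \ref{lem:middle}
and~\ref{lem:high} cover every value of $X$. Since $\varpi\le\theta$,
the theorem holds with $\eta=\varpi/2$.
\end{proof}

\end{document}
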